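\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}

\title{Bottleneck Paths in Antenna and Terrain Graphs\\ via Monge Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katz, Saban and Sharir recently showed that bottleneck paths, with or without a bound on the number of hops, can be computed in $O^*(n^{8/7})$ expected time in graphs of directional antennas whose angles are bounded from below, and in visibility graphs over a 1.5-dimensional terrain. We give a simpler proof. The edges of length at most $r$ are covered by Monge matrices, with each point taking part in polylogarithmically many of them, and BFS then needs just one binary tree per matrix. The terrain case reduces to antennas of angle $\pi$. No dynamic Voronoi diagrams, dynamic convex hulls, duality or parallel parametric search are used. The decision procedures are deterministic and have fewer logarithmic factors than before.
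\end{abstract}

\section{Introduction}

Let $G$ be a directed or undirected graph on a set $P$ of points in the plane, with edges weighted by their Euclidean lengths. Write $G_{\le r}$ (resp., $G_{<r}$) for the subgraph of the edges of length at most $r$ (resp., less than $r$). Given $s,t\in P$ and an integer $k$, the \emph{bounded-hop bottleneck path problem} asks for the smallest $r^*$ such that $G_{\le r^*}$ has an $s$-$t$ path with at most $k$ edges. Taking $k=|P|-1$ gives the ordinary \emph{bottleneck path problem}, so we treat the two together. The \emph{decision problem}, of comparing $r^*$ with a given $r$, is solved by breadth-first search (BFS). The difficulty is that the graph may have quadratically many edges.

We consider three graphs. In the first two, $|P|=n$ and each $p\in P$ carries an \emph{antenna}, a wedge $W_p$ with apex $p$ and angle between $\alpha>0$ and $2\pi$. The \emph{directed antenna graph} has an edge $(p,q)$ when $q\in W_p$. The \emph{undirected antenna graph} has an edge $pq$ when $q\in W_p$ and $p\in W_q$. In the third, $P$ consists of $m$ points on or above a \emph{terrain} $T$, an $x$-monotone polygonal path with $n$ vertices. The \emph{terrain graph} has an edge $pq$ when no point of the segment $pq$ is strictly below $T$.

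Wedges are closed, and general position is not assumed. We work in the real RAM with square roots. The notation $\Ot(\cdot)$ hides polylogarithmic factors, and $O^*(\cdot)$ hides subpolynomial ones.

\subparagraph*{Related work.}
Agarwal, Katz and Sharir~\cite{AKS} solved the bounded-hop problem for antennas in $O^*(n^{4/3})$ time. Katz, Saban and Sharir~\cite{KSS24} gave a near-linear BFS for terrain graphs with no bound on the range. The shrink-and-bifurcate technique of Ben Avraham et al.~\cite{BFKKS} turns such sequential decision procedures into optimization algorithms (see also~\cite{HP,KKSS}). Chan and Huang~\cite{CH} improved its shrinking step, which brought the exponent down to $8/7$.

The results that we reprove are due to Katz, Saban and Sharir~\cite{KSS26}. Their BFS combines range trees with dynamic Voronoi diagrams~\cite{KMRSS,Liu} and with primal and dual halfplane reporting structures~\cite{OvL}. For undirected antennas they distinguish six configurations of a wedge, and then four positions of an auxiliary point. Terrains receive a separate case analysis. Since their structures compare $r$ with values other than inter-point distances, they also need a round of parametric search before shrink-and-bifurcate can start.

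\subparagraph*{Our results.}
We prove the following bounds. Those for BFS are deterministic, and those for the (bounded-hop) bottleneck path problem are expected. The terrain bounds hold after $O((n+m\log n)\log m)$ preprocessing. Every result of~\cite{KSS26} follows from them.
\begin{center}
\begin{tabular}{lll}
graph & BFS in $G_{\le r}$ & bottleneck path\\ \hline
directed antennas & $O(\alpha^{-1}n\log^5 n)$ & $\Ot(\alpha^{-1}n^{8/7})$\\
undirected antennas & $O(\alpha^{-1}n\log^7 n)$ & $\Ot(\alpha^{-1}n^{8/7})$\\
terrain & $O(m\log^8 m)$ & $\Ot(m^{8/7})$
\end{tabular}
\end{center}

The simplification comes from three observations. First, lines and circles of a fixed radius both give Monge matrices, so one elementary tree serves for both. The transpose of a Monge matrix is Monge, so searching for the antennas that cover a point needs no argument of its own. Second, across a vertical line, a terrain graph is an undirected antenna graph with $\alpha=\pi$. Third, the optimization can build its data structure for one fixed radius and discard the few neighbors that are too far. The comparisons inside the structure then do not involve $r$ at all.

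Several ingredients are borrowed. Cutting wedges along fixed directions, separating the straight and circular parts of a sector, and comparing the angles of two wedges are from~\cite{KSS26}. Critical rays over a terrain, and the comparison of their intercepts, are from~\cite{KSS24}. Searching a graph through Monge blocks goes back to Fakcharoenphol and Rao~\cite{FR}. Our tree is a discrete form of the envelope structures of~\cite{ACHM,OvL}, the former of which was applied to unit disks; a similar tree appears in~\cite{Chen}. The shrinking step is that of~\cite{CH}, and the bifurcation step is a version of that of~\cite{BFKKS}. We include short proofs of these steps, so that the only result used without proof, beyond textbook material, is distance selection. Each numbered statement follows the argument that proves it.

\section{The case of directional antennas}

\subsection{BFS in the directed graph}\label{sec:dir}

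A \emph{block} consists of two linearly ordered sets $A,B\subseteq P$ and a real function $F$ on $A\times B$, computable in constant time, with the \emph{Monge property}:
\begin{equation}\label{eq:monge}
F(a,b)-F(a,b')\ \le\ F(a',b)-F(a',b')\qquad\text{for } a\prec a',\ b\prec b'.
\end{equation}
The \emph{edges} of the block are the pairs $(a,b)$ with $F(a,b)\le 0$, or with $F(a,b)<0$ if the block is marked as strict. A \emph{cover} of a set $E$ of ordered pairs is a family of blocks whose edges together form exactly $E$. Its \emph{load} is the largest number of blocks in which one point occurs. Condition~\eqref{eq:monge} is symmetric in $A$ and $B$, so a cover of $E$ also gives a cover of the reversed pairs, with the same load.

\subparagraph*{Searching in a cover.}
We wish to maintain a set $U\subseteq P$, initially empty, and to find an out-neighbor in $U$ of a query point. Consider one block, and build a balanced binary tree whose leaves are the elements of $B$ in order. For a node $v$ and $a\in A$, let $\mu_v(a)$ be the minimum of $F(a,b)$ over the leaves $b\in U$ below $v$, or $\infty$ if there are none.

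Let $u$ and $w$ be the left and right children of $v$. Then the elements $a$ with $\mu_u(a)\le\mu_w(a)$ form a prefix of $A$. This is clear if $u$ or $w$ has no leaf in $U$. Otherwise
\[
\mu_u(a)-\mu_w(a)=\min_b\max_{b'}\bigl(F(a,b)-F(a,b')\bigr),
\]
where $b,b'\in U$ range over the leaves below $u$ and $w$, respectively, and this is nondecreasing in $a$ by~\eqref{eq:monge}.

We store at $v$ only the length of this prefix, initially $|A|$. To find $\mu_v(a)$ and a leaf attaining it, we walk down from $v$, turning left whenever $a$ is in the stored prefix. This takes $O(\log n)$ time, and at the root it answers the query for this block. When a point enters or leaves $U$, we recompute the prefixes of its ancestors from the bottom up. Each requires a binary search in $A$ with two walks per probe, for a total of $O(\log^3 n)$ time. An operation on the whole cover is performed in every block containing the point.

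For BFS, start with $U=P\setminus\{s\}$. For each point $q$ taken from the queue, repeatedly find an out-neighbor of $q$ in $U$ and move it from $U$ to the queue. This makes $O(n)$ operations in all, and we have proved:

\begin{lemma}\label{lem:search}
Given a cover of load $\Delta$ of a graph on $n$ points, each insertion into $U$, deletion from $U$, or search for an out-neighbor in $U$ takes $O(\Delta\log^3 n)$ time, after $O(\Delta n)$ initialization. BFS takes $O(\Delta n\log^3 n)$ time.
\end{lemma}

\subparagraph*{Splitting.}
Covers are built with the usual range-tree step. Suppose each $b\in B$ has a real key and each $a\in A$ has an interval. Store $B$ in a balanced tree by key, and assign each $a$ to the $O(\log n)$ canonical nodes of its interval. This partitions the pairs $(a,b)$ for which the key of $b$ is in the interval of $a$ into products $A'\times B'$, with each point occurring in $O(\log n)$ products. We call this \emph{splitting} on that condition. It takes $O((|A|+|B|)\log n)$ time. All our covers are obtained by splitting a constant number of times in succession and sorting the resulting sets. Hence, whenever we state a load bound $\Delta$, the cover is built in $O(\Delta n\log n)$ time.

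\subparagraph*{Covering sectors.}
A \emph{cone} is a wedge with apex at the origin, possibly a single ray. Call a family of cones \emph{aligned} if they have angles at most $\pi/4$, share a bounding ray, and lie on the same side of it. Given aligned cones $C_a$, for $a\in A$, we cover the set
\begin{equation}\label{eq:sector}
\{(a,b)\in A\times B \mid b-a\in C_a,\ 0<|ab|\le r\}.
\end{equation}
After a rotation or reflection, $C_a=\{(X,Y)\mid X\ge 0,\ 0\le Y\le\tau_aX\}$ for some $\tau_a\in[0,1]$. With $(X,Y)=b-a$, a pair is in~\eqref{eq:sector} exactly when
\[
0<X\le r\qquad\text{and}\qquad 0\le Y\le\min\bigl\{\tau_aX,\ \sqrt{r^2-X^2}\bigr\}.
\]
The first term of the minimum is strictly smaller if and only if $X<\xi_a:=r/\sqrt{1+\tau_a^2}$. So we split on $y_b\ge y_a$, and then on each of the following two conditions on $x_b$.
\begin{itemize}
\item[(i)] $0<x_b-x_a<\xi_a$. On each resulting product put
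\[F(a,b)=y_b-y_a-\tau_a(x_b-x_a),\]
and order its first factor by $\tau$ and its second by $x$. For $b\prec b'$, the difference $F(a,b)-F(a,b')=y_b-y_{b'}+\tau_a(x_{b'}-x_b)$ is nondecreasing in $\tau_a$.
\item[(ii)] $\xi_a\le x_b-x_a\le r$. On each resulting product put
\[F(a,b)=y_b-y_a-f(x_b-x_a),\qquad f(X)=\sqrt{r^2-X^2},\]
and order both factors by $x$. For $b\prec b'$, the difference $F(a,b)-F(a,b')=y_b-y_{b'}+f(x_{b'}-x_a)-f(x_b-x_a)$ is nondecreasing in $x_a$, because $f$ is concave.
\end{itemize}
Thus every product is a block, and the edges of these blocks form~\eqref{eq:sector}. Marking the blocks of type (ii) as strict removes exactly the pairs at distance $r$. This gives:

\begin{lemma}\label{lem:sector}
For aligned cones $C_a$, the set~\eqref{eq:sector} has a cover of load $O(\log^2 n)$. The same holds with $|ab|<r$ in place of $|ab|\le r$.
\end{lemma}

\subparagraph*{From wedges to sectors.}
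Divide the plane into $K=\max\{8,\lceil 2\pi/\alpha\rceil\}$ congruent closed cones $\Gamma$. A cone $C$ of angle at least $\alpha$ cannot fit strictly between the two sides of $\Gamma$. So, apart from the origin, $C\cap\Gamma$ is the union of at most two \emph{pieces}: for each side of $\Gamma$ contained in $C$, the largest cone in $C\cap\Gamma$ containing that side.

Fix $\Gamma$ and one of its sides. Let $A$ be the set of points $a$ for which $W_a-a$ has a piece $C_a$ at this side. These pieces are aligned, so Lemma~\ref{lem:sector} applies with $B=P$. The $2K$ choices together give a cover of $G_{\le r}$, or of $G_{<r}$, of load $O(\alpha^{-1}\log^2 n)$. By Lemma~\ref{lem:search} we obtain:

\begin{theorem}
For the directed antenna graph $G$, BFS in $G_{\le r}$ takes $O(\alpha^{-1}n\log^5 n)$ time.
\end{theorem}

\subsection{The bottleneck path problem in the directed graph}\label{sec:opt}

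The argument of this subsection applies to any graph $G$ on $n$ points such that, for every $\rho>0$, a cover of $G_{<\rho}$ of load at most $\Delta$ can be built in $\Ot(\Delta n)$ time. By Lemma~\ref{lem:search}, we can then \emph{test} whether $r^*<\rho$ in $\Ot(\Delta n)$ time. One test, with a value $R$ larger than the diameter of $P$, tells whether the required path exists at all. Assume that it does.

We use distance selection in the following form~\cite{AASS,KS,WZ}, as stated in \cite[Section~2]{CH}: given planar point sets $A,B$ and an integer $j$, the $j$-th smallest distance of a pair in $A\times B$ can be found in $\Ot((|A||B|)^{2/3}+|A|+|B|)$ time.

\subparagraph*{Shrinking (after Chan and Huang).}
Put $L=\lceil n^{2/7}\rceil$, $\ell=\lfloor\log_2n\rfloor+1$ and $M=4L\ell$. For $0\le i<\ell$, draw independent samples $A_i,B_i\subseteq P$, taking each point with probability $\min\{1,2^i/L\}$ and $2^{-i}$, respectively. Do all this three times. Among $0$, $R$ and the distances of the pairs in the sampled products $A_i\times B_i$, let $r^-$ be the largest value that is at most $r^*$, and $r^+$ the smallest value that exceeds $r^*$. We find them by binary search in each product, using selection and tests. The expected value of $|A_i||B_i|$ is at most $n^2/L$, so the expected time is $\Ot((n^2/L)^{2/3}+\Delta n)=\Ot(\Delta n^{8/7})$.

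We claim that, with probability at least $1/2$,
\begin{equation}\label{eq:few}
\text{at most $M$ ordered pairs $(p,q)$ satisfy $r^-<|pq|<r^+$.}
\end{equation}
Indeed, fix any set $E$ of $2L\ell$ ordered pairs. For some $i$, the points whose out-degree in $E$ is in $[2^i,2^{i+1})$ account for at least $2L$ pairs, so there are at least $L/2^i$ such points. With probability at least $1-1/e$ the set $A_i$ contains one of them. Given this, $B_i$ contains an out-neighbor of that point with probability at least $1-1/e$. So all three rounds miss $E$ with probability at most $(1-(1-1/e)^2)^3<1/4$.

Apply this to the $2L\ell$ longest pairs of length at most $r^*$, and to the $2L\ell$ shortest pairs of length greater than $r^*$, breaking ties arbitrarily. (A side with fewer pairs needs no argument.) If both sets are hit, they contain every pair counted in~\eqref{eq:few}, and the claim follows.

\subparagraph*{One data structure for the whole interval.}
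Build a cover of $G_{<r^+}$ once. For $r\in[r^-,r^+)$, let $\mathcal A(r)$ be the BFS of Lemma~\ref{lem:search} on this cover, with one change. When a neighbor $p$ of the current point $q$ is deleted from $U$, check whether $|pq|\le r$. If so, add $p$ to the queue. If not, set $p$ aside, and put it back into $U$ when $q$ is finished.

This is a BFS in $G_{\le r}$, so it decides whether $r^*\le r$. It accesses $r$ only through the checks $|pq|\le r$. A pair $(q,p)$ is set aside at most once, and only if $r^-<|pq|<r^+$. Thus, if~\eqref{eq:few} holds, $\mathcal A(r)$ halts within $N=O(\Delta(n+M)\log^3n)=\Ot(\Delta n)$ steps.

\subparagraph*{Bifurcating (after Ben Avraham et al.).}
Put $g=\lceil\sqrt M\,\rceil$. We now narrow the interval $[r^-,r^+)\ni r^*$, without changing the cover, and keep a state of $\mathcal A$ that is reached for every $r$ in the interval. Initially this is the starting state.

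A \emph{phase} begins with $c_0=r^-$. As long as $j<g$ and $c_j<r^+$, it runs $\mathcal A(c_j)$ from the kept state for $\lceil N/g\rceil$ steps, or until it halts. It lets $c_{j+1}$ be the smallest value above $c_j$ among $r^+$ and the distances checked in these steps, and then undoes the steps, using a log of the memory writes. Every $r\in[c_j,c_{j+1})$ would execute the same steps. Finally, the phase locates $r^*$ among the $c_j$ by binary search with tests. There are two outcomes.
\begin{itemize}
\item[(a)] $r^*\in[c_j,c_{j+1})$ for some $j$. This becomes the new interval, and we advance the kept state by the steps executed for $c_j$.
\item[(b)] $r^*\ge c_g$. We set $r^-=c_g$. This removes the $g$ inter-point distances $c_1,\dots,c_g$ from the open interval $(r^-,r^+)$.
\end{itemize}
If the kept state becomes a halting state, then $\mathcal A(r^-)$ gives the same answer as $\mathcal A(r^*)$. Hence $r^*\le r^-$, and we output $r^*=r^-$. This conclusion does not depend on~\eqref{eq:few}. An optimal path is found by running $\mathcal A(r^*)$.

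If~\eqref{eq:few} holds, outcome (b) occurs at most $M/g\le g$ times, and $g$ occurrences of (a) complete the run. So we allow $2g$ phases, and start again with new samples if they do not suffice. A phase takes $\Ot(\Delta n)$ time, $g=\Ot(n^{1/7})$, and the expected number of attempts is at most two. We have shown:

\begin{lemma}\label{lem:opt}
Let $G$ be a graph on $n$ points such that, for every $\rho>0$, a cover of $G_{<\rho}$ of load at most $\Delta$ can be built in $\Ot(\Delta n)$ time. Then the bottleneck path problem in $G$ and its bounded-hop version can be solved in $\Ot(\Delta n^{8/7})$ expected time.
\end{lemma}

With the cover of Section~\ref{sec:dir}, this yields:

\begin{theorem}
In the directed antenna graph, the bottleneck path problem and its bounded-hop version can be solved in $\Ot(\alpha^{-1}n^{8/7})$ expected time.
\end{theorem}

\subsection{BFS and bottleneck paths in the undirected graph}

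For later use, let $A$ and $B$ be any two sets of at most $n$ points with antennas of angle at least $\alpha$. A point in both sets is treated as two copies. We cover
\begin{equation}\label{eq:mutual}
\{(a,b)\in A\times B\mid b\in W_a,\ a\in W_b,\ 0<|ab|\le r\}.
\end{equation}
The two wedge conditions say that $b-a$ lies in the cones $W_a-a$ and $b-W_b$. Cut these cones into pieces as in Section~\ref{sec:dir}. Choose a cone $\Gamma$, one of its sides for $A$, and one of its sides for $B$; there are $4K$ choices. Let $C_p$ be the piece of the point $p$ at the side chosen for it, and discard the points that have no such piece. It suffices to cover the pairs with $b-a\in C_a\cap C_b$ and $0<|ab|\le r$. We will split them so that, in each product, one of the two cone conditions implies the other.

Rotate so that $\Gamma$ lies in the first quadrant, with its lower side on the $x$-axis. Split on $x_b>x_a$. In each resulting product, some vertical line $x=c$ strictly separates the two factors. Consider a pair in this product with $b-a\in\Gamma$, and let $\sigma$ be the slope of $ab$. For $p\in\{a,b\}$, the condition $b-a\in C_p$ reads $\sigma\le\tau_p$ or $\sigma\ge\tau_p$, according as the lower or the upper side was chosen. Here $\tau_p$ is the slope of the other bounding ray of $C_p$.

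If the same side was chosen for $A$ and $B$, the two conditions bound $\sigma$ in the same direction. Otherwise, let $h$ be the height at which $ab$ crosses the line $x=c$, and put $h_p=y_p+\tau_p(c-x_p)$. Then
\[
h-h_p=(\sigma-\tau_p)(c-x_p)\qquad\text{for } p\in\{a,b\}.
\]
Since $c-x_a>0>c-x_b$, the two conditions now bound $h$ in the same direction. In either case they take the form
\[
z\le z_a\qquad\text{and}\qquad z\le z_b,
\]
where $z$ is one of $\pm\sigma,\pm h$, the same choice for the whole product, and the corresponding value $z_p$ ($\pm\tau_p$ or $\pm h_p$) depends only on $p$.

Now split on $z_b\ge z_a$, and also on $z_b<z_a$. In a product of the first kind, $b-a\in C_a$ implies $b-a\in C_b$, so the pairs to be covered have the form~\eqref{eq:sector}. In a product of the second kind, $b-a\in C_b$ implies $b-a\in C_a$, so the reversed pairs have the form~\eqref{eq:sector}, with the aligned cones $-C_b$. Lemma~\ref{lem:sector} covers both kinds. We have added two splittings, so we get:

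\begin{lemma}\label{lem:mutual}
The set~\eqref{eq:mutual} has a cover of load $O(\alpha^{-1}\log^4n)$. The same holds with $|ab|<r$ in place of $|ab|\le r$.
\end{lemma}

Taking $A=B=P$ and applying Lemmas~\ref{lem:search} and~\ref{lem:opt}, we obtain:

\begin{theorem}
For the undirected antenna graph $G$, BFS in $G_{\le r}$ takes $O(\alpha^{-1}n\log^7n)$ time. The bottleneck path problem in $G$ and its bounded-hop version can be solved in $\Ot(\alpha^{-1}n^{8/7})$ expected time.
\end{theorem}

\section{The case of a terrain}

\subsection{BFS in the terrain graph}

Sort $P$ by $x$-coordinate, divide it into a left half $A$ and a right half $B$, and recurse on both. Every pair of points is separated at exactly one node of the recursion. Consider one node, and choose $c$ with $x_a\le c\le x_b$ for all $a\in A$ and $b\in B$.

\subparagraph*{Replacing the terrain by antennas.}
For $a\in A$ with $x_a<c$, consider the vertices of $T$ with $x_a<x<c$, together with the point of $T$ at $x=c$. Take the line of largest slope from $a$ to one of these points, and let $W_a$ be the closed halfplane above it. Since $T$ is piecewise linear and $a$ is not below it, the part of a segment $ab$ over $[x_a,c]$ has no point below $T$ if and only if $b\in W_a$. If $x_a=c$, that part imposes no constraint, and we let $W_a$ be the whole plane. Define $W_b$ symmetrically for $b\in B$. Then
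\[
ab\text{ is an edge of the terrain graph}\iff b\in W_a\text{ and }a\in W_b .
\]

To compute the $W_a$, sweep leftwards from $x=c$ to the leftmost point of $A$. Keep the upper hull of the terrain points passed so far in a stack, as in Graham's scan. At each $a$, find the tangent from $a$ to the hull by binary search. The $W_b$ are computed symmetrically. The $x$-ranges of the nodes on one level of the recursion have disjoint interiors, so a level takes $O(n+m\log n)$ time. The total is $O((n+m\log n)\log m)$, and none of this depends on $r$.

\subparagraph*{The cover.}
Apply Lemma~\ref{lem:mutual} at every node, with $\alpha=\pi$, and add the reversed blocks. Each point belongs to $O(\log m)$ nodes. So this covers $G_{\le r}$, or $G_{<r}$, with load $O(\log^5m)$, and Lemma~\ref{lem:search} gives:

\begin{theorem}
For the terrain graph $G$ of $m$ points over a terrain with $n$ vertices, BFS in $G_{\le r}$ takes $O((n+m\log n)\log m+m\log^8m)$ time.
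\end{theorem}

\subsection{The bottleneck path problem in the terrain graph}

The antennas are computed only once. After that, a cover of $G_{<\rho}$ of load $O(\log^5m)$ can be built for any $\rho$ in $\Ot(m)$ time, without looking at $T$. Lemma~\ref{lem:opt} therefore applies, and we conclude:

\begin{theorem}
In the terrain graph of $m$ points over a terrain with $n$ vertices, the bottleneck path problem and its bounded-hop version can be solved in $\Ot(n+m^{8/7})$ expected time.
\end{theorem}

\end{document}
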